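# Axion as collisionless dark matter: Proof beyond shell crossing in Gowdy cosmologies

Claude

*Autonomous unpublished manuscript*

## Abstract

Existing relativistic arguments for the axion as cold dark matter average over its oscillation and use a fluid description that ends when matter streams cross. We prove a correspondence that survives this crossing. We consider a real scalar field of mass $m$, with a self-interaction such as the cosine potential, in an expanding Gowdy-symmetric spacetime with $\Lambda\ge0$. The data may be arbitrarily large and may contain both polarizations of gravitational waves. As $m\to\infty$, a subsequence of the exact solutions converges, on the entire expanding future, to a weak solution of the Einstein–Vlasov system for massive particles. We use no averaging ansatz and make no assumption about caustics. The limiting matter moves on geodesics, and any thin shell feels the mean of the forces on its two sides. The whole family converges as long as a collisionless solution with sufficiently mild caustics exists. In particular, it converges to the zero-pressure fluid up to the first shell crossing.

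## 1. Introduction

A coherently oscillating axion has long been a candidate for cold dark matter (CDM) (Preskill et al. 1983; Abbott & Sikivie 1983; Dine & Fischler 1983). Noh et al. (2017) argued that above its Jeans scale it obeys the fully nonlinear equations of a relativistic zero-pressure fluid. Their derivation averages over the oscillation, discards terms of order $H/m$, and omits tensor modes and self-interaction. Other gauges and post-Newtonian corrections were treated later (Hwang & Noh 2021, 2023; Hwang et al. 2026), again without error estimates. Salvi (2024, 2025) proved fluid limits of Klein–Gordon fields in flat spacetime while the fluid stays regular. LeFloch & Ma (2026) proved a global large-mass limit with gravity, for small prepared data whose heavy field leaves no matter behind.

CDM ceases to be a fluid at shell crossing and is then described by the Vlasov equation. That a scalar field follows this continuation was proposed by Widrow & Kaiser (1993), and in general relativity by Widrow (1997). The evidence is mainly formal and numerical (Uhlemann et al. 2014; Mocz et al. 2018). The theorem closest to ours is Newtonian: Zhang et al. (2002) derived weak Vlasov–Poisson solutions from a single wave function in one dimension, using the symmetric average of Vol'pert (1967) for the force. For mixed states see Lions & Paul (1993). High-frequency limits in general relativity that produce *massless* matter are studied by Burnett (1989) and Huneau & Luk (2019).

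Here we prove the correspondence in Einstein's gravity, through any number of shell crossings, in Gowdy symmetry. The result is the Theorem of Section 3.7; see Equations (22)–(25). Three facts drive the proof.

- The field satisfies a flat Klein–Gordon equation with a uniformly Lipschitz mass term; see Equation (14).
- Dispersion makes the source of that equation vanish even at caustics; see Equation (15).
- Einstein's equations allow only one velocity on a thin shell, and this determines the force there; see Lemma 5.

Section 3.8 gives a uniqueness criterion and recovers the fluid.

## 2. Fully nonlinear and exact equations

We set $8\pi G=c=\hbar=1$ and fix $\Lambda\ge0$. The metric is

$$ds^2=e^{2\omega}(-dt^2+dx^2)+R\left[e^{P}(dy_1+Q\,dy_2)^2+e^{-P}dy_2^2\right].\tag{1}$$

All functions depend on $z=(t,x)$ with $x\in\mathbb R$, and $(y_1,y_2)$ ranges over a torus. Periodic data give the spatial topology $T^3$. The flat Robertson–Walker metric has $P=Q=0$ and $R=e^{2\omega}=a^2$. The functions $P$ and $Q$ are the two tensor polarizations, with arbitrary amplitude.

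We regard $X=(P,Q)$ as a map into the hyperbolic plane, with metric $dP^2+e^{2P}dQ^2$ and covariant derivative $\mathsf D$. Subscripts $\pm$ on a field denote the derivatives $\partial_\pm=\partial_t\pm\partial_x$. Define

$$\ell=\ln R,\qquad \nu=\omega+\tfrac14\ell,\qquad e_\pm=(\phi_\pm)^2+\tfrac12|X_\pm|^2 .$$

For a scalar field $\phi(t,x)$ with potential $V$, the field equations are

$$R_{+-}=2e^{2\omega}R\,(V+\Lambda),\tag{2}$$

$$R_{\pm\pm}=2\nu_\pm R_\pm-R\,e_\pm,\tag{3}$$

$$\omega_{+-}=\tfrac14\ell_+\ell_--\tfrac14\langle X_+,X_-\rangle-\tfrac12\phi_+\phi_-,\tag{4}$$

$$\mathsf D_\mp X_\pm+\tfrac12(\ell_+X_-+\ell_-X_+)=0,\tag{5}$$

$$\phi_{+-}+\tfrac12(\ell_+\phi_-+\ell_-\phi_+)+e^{2\omega}V'(\phi)=0.\tag{6}$$

Equations (2) and (4)–(6) form a semilinear wave system. By the Bianchi identity, it preserves the constraints (3).

A *$\pm$ segment* is a segment in the direction $\partial_\pm$, parametrized by $t$. Its *foot* is the point where its line meets $t=0$. By a *triangle* we mean the closed causal past $\Delta(z)$ of a point $z$ in $t\ge0$.

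## 3. Axion

We take

$$V=m^2W(\phi),\qquad W\ge0\ \text{smooth},\qquad W=\tfrac12\phi^2+O(\phi^4).\tag{7}$$

This includes the free field and $W=f_a^2[1-\cos(\phi/f_a)]$ with a fixed decay constant $f_a$.

For each $m$ we are given smooth data at $t=0$ that satisfy the constraints. We choose $x$ to be proper length, so that $\omega=0$ initially. We assume the following, with $C_0$ independent of $x$ and $m$.

**(A)** The functions $R$ and $R_\pm$ lie in $[C_0^{-1},C_0]$, and $P,Q,X_\pm,\omega_t$ are bounded by $C_0$. All these functions converge locally uniformly as $m\to\infty$.

**(B)** $\ m|\phi|+|\phi_t|+|\phi_x|+m^{-1}(|\phi_{tx}|+|\phi_{xx}|)\le C_0$.

Condition (A) says that the universe expands and that the gravitational data converge. Condition (B) bounds the energy density and excludes wavelengths far below the Compton wavelength. Subtracting (2) from (3) shows that $\partial_xR_\pm$ is uniformly bounded at $t=0$.

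The main example is cold. Take any smooth expanding Gowdy data on $T^3$ for dust of density $\rho(x)>0$ at rest on the initial slice. Keep the geometry and set

$$\phi=0,\qquad \phi_t=\sqrt{2\rho}.\tag{8}$$

The energy and momentum densities equal those of the dust. Hence the constraints hold exactly for every $m$, and so do (A) and (B).

Below, $\varepsilon=1/m$. Constants $C$ never depend on $m$. Unbarred fields depend on $m$, and a bar marks a limit. We pass to subsequences without relabeling.

### 3.1. Uniform bounds

Let $D_m$ be the maximal domain of the smooth solution in $t\ge0$, and fix $R_1>C_0$. The next estimate is a characteristic form of the usual Gowdy energy inequality (cf. Andréasson 1999; LeFloch & Rendall 2011).

**Lemma 1.** *In the region $R\le R_1$, the quantities $t,R^{-1},R_\pm,R_\pm^{-1},\omega,P,Q,X_\pm$ are bounded by $C$. For large $m$, on every triangle in this region,*

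$$\phi^2\le \frac Cm,\qquad \int_{\pm\text{ segment}}(\phi_\pm^2+m^2\phi^2)\,dt\le C,\qquad \int_{t=\rm const}(\phi_t^2+\phi_x^2+m^2\phi^2)\,dx\le C.\tag{9}$$

*Moreover, $R\to\infty$ toward the future end of every line $x=\rm const$ in $D_m$.*

*Proof.* Equation (2) gives $R_{+-}\ge0$, so $R_\pm\ge C_0^{-1}$. This bounds $t$ and $R^{-1}$. Define the nonnegative fluxes

$$A_\pm=\frac{Re_\pm}{R_\pm}+\frac{R_{+-}}{R_\mp}=\partial_\pm(2\nu-\ln R_\pm)+\partial_\pm\ln R_\mp ,\tag{10}$$

where the second form uses (3). By (4),

$$\partial_-A_++\partial_+A_-=4\nu_{+-}=\frac{R_{+-}}R-\langle X_+,X_-\rangle-2\phi_+\phi_- .$$

The last two terms together are at most $2\sqrt{e_+e_-}\le e_+R_-/R_++e_-R_+/R_-$. The right side is therefore at most $(R_-A_++R_+A_-)/R$, which gives

$$\partial_-(A_+/R)+\partial_+(A_-/R)\le0.\tag{11}$$

Integrate (11) over a triangle, possibly truncated at a fixed time. This bounds $\int A_\pm$ along every $\pm$ segment, and $\int(A_++A_-)$ on every horizontal section.

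Both terms in (10) are nonnegative, so each has a bounded integral. The second term bounds $R_\mp$ from above, and the first then bounds $|\nu|$. We obtain (9) with $V$ in place of $m^2\phi^2$, apart from its first inequality. We also obtain a bound on $\int|X_\pm|^2$ along $\pm$ segments.

Equation (5) gives $|\partial_\mp(\sqrt R\,|X_\pm|)|\le C|X_\mp|$. Integration bounds $X_\pm$, and hence $P$ and $Q$.

Next let $G(\phi)=\int_0^\phi\sqrt W$. Since $|\partial_+G|\le(\phi_+^2+V)/2m$, we have $|G|\le C/m$. On the other hand $|G(\phi)|\ge c\min(\phi^2,1)$ with $c>0$. Thus $\phi^2\le C/m$ for large $m$. Then $V$ is comparable to $m^2\phi^2$, and (9) follows.

Finally fix $m$. The flux bound controls $\phi$. Integrating (6) and then (4) along null segments controls $\phi_\pm$ and $\omega_\pm$. The local existence time of a semilinear wave system in one space dimension depends only on the $C^1$ size of the solution. The solution therefore continues as long as $R$ is bounded. ∎

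Extend $\min(R,R_1)$ by $R_1$ outside $D_m$. These functions are uniformly Lipschitz. A diagonal argument gives a continuous limit $\bar R$ with values in $(0,\infty]$, and we set

$$D=\{\bar R<\infty\}.$$

This is the entire expanding future: $\bar R$ tends to infinity along every line $x=\rm const$ in $D$. Lemma 1 applies on each triangle in $D$ for all large $m$. Countably many triangles cover $D$, so one subsequence can serve all of them.

### 3.2. Equation of motion

Lemma 1 does not bound $\nabla\omega$. We therefore split off a part of $\omega$ that is small but rough.

**Lemma 2.** *On each triangle in $D$ there is a uniformly Lipschitz function $\gamma$ with the following properties. The function $N=e^{2\gamma}/R$ equals $1$ at $t=0$, and*

$$\omega=\tfrac12\ln N-\tfrac14\phi^2+\beta,\qquad |\beta|\le Cm^{-2},\qquad \|\nabla\beta\|_{L^2}\le Cm^{-1/2}.\tag{12}$$

*The field $\psi=\sqrt R\,\phi$ satisfies Equation (14) below.*

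*Proof.* Put $\Gamma=\omega+\frac12\ell+\frac14\phi^2$. Equations (2), (4) and (6) give

$$\Gamma_{+-}=S_0+S_1-\tfrac18\left[(\phi^2\ell_+)_-+(\phi^2\ell_-)_+\right],\tag{13}$$

where

$$S_0=-\tfrac14\ell_+\ell_--\tfrac14\langle X_+,X_-\rangle+\Lambda e^{2\omega},\qquad S_1=e^{2\omega}\left(V-\tfrac12\phi V'\right)+\tfrac14\phi^2\ell_{+-}.$$

The term $S_0$ is bounded. Also $|S_1|\le C(m^2\phi^4+\phi^2)$, so by (9) the integral of $|S_1|$ along any null segment is $O(1/m)$.

Define $\gamma$ by $\gamma_{+-}=S_0+S_1$, with $\gamma=\ell/2$ and $\gamma_t=\Gamma_t$ at $t=0$. Integration along null segments bounds $\gamma_\pm$.

The difference $\beta=\Gamma-\gamma$ has Cauchy data $(\phi^2/4,0)$, and its source is the last term of (13). In d'Alembert's formula this source integrates to boundary integrals of $\phi^2\ell_\pm$. These are $O(m^{-2})$ by (9). The source is also $O(|\phi||\nabla\phi|+m^2\phi^4+\phi^2)$, which is $O(m^{-1/2})$ in $L^2$. This proves (12).

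Equation (6) reads $\psi_{+-}=-\sqrt R\,e^{2\omega}V'+(\sqrt R)_{+-}\phi$. Here

$$e^{2\omega}=N[1+O(\phi^2+m^{-2})],\qquad V'=m^2\phi\,[1+O(\phi^2)],\qquad (\sqrt R)_{+-}=O(1+m^2\phi^2).$$

Therefore

$$\psi_{tt}-\psi_{xx}+m^2N\psi=r,\qquad |r|\le C\left(m^2|\psi|^3+|\psi|\right).\tag{14}$$

∎

We may now assume that $R,X,\gamma,N,\omega$ converge locally uniformly on $D$, with $e^{2\bar\omega}=\bar N$.

It is convenient to extend (14) from a triangle $\Delta\subset D$ to a strip $|t|<T$.

- Replace $N$ by $1+\chi_0(N-1)$ for $t\ge0$, and by $1$ for $t\le0$. Here $0\le\chi_0\le1$ is smooth, equals $1$ on $\Delta$, and is supported in a slightly larger triangle.
- Set $r=0$ outside $\Delta$.
- Cut off the data smoothly outside a neighborhood of the base of $\Delta$.

By finite propagation speed, the solution of this linear problem agrees with $\psi$ on $\Delta$. We keep the same symbols for it.

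### 3.3. Dispersion

Write $w=m\psi$ and $\mathcal E(u)=\int(u_t^2+u_x^2+m^2u^2)\,dx$. By (9), $\|r(t)\|_{L^2}\le C$. Since $N$ is uniformly Lipschitz and bounded below, the energy inequality gives $\mathcal E(\psi)\le C$ on the strip. To pass to the limit we need $r\to0$, and we need to exclude escape of energy to infinite momentum.

**Lemma 3.** *On the strip,*

$$\|w\|_{L^6}\le Cm^{1/4},\qquad \|r\|_{L^2}\le Cm^{-1/4}.\tag{15}$$

*Moreover, $(w,\psi_t,\psi_x)$ is $\varepsilon$-oscillatory. That is, after a smooth localization, its $L^2$ mass at spacetime frequencies above $Lm$ tends to zero when first $m\to\infty$ and then $L\to\infty$.*

*Proof.* Solutions of $u_{tt}-u_{xx}+u=0$ obey

$$\|u\|_{L^6(\mathbb R^2)}\le C\|(u,u_t)(0)\|_{H^{1/2}\times H^{-1/2}}$$

(Strichartz 1977). Rescale and apply Duhamel's formula. For a constant mass comparable to $m$ and a source $g$, this gives

$$\|u\|_{L^6}\le Cm^{-5/6}\left(\mathcal E(u(t_0))^{1/2}+\|g\|_{L^1_tL^2_x}\right).$$

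We freeze $N$ on small cells, a device familiar from quasilinear wave equations (Bahouri & Chemin 1999). Let $\delta=m^{-1/2}$. Take a time interval $I$ of length $\delta$ and a partition of unity $\chi_j(x)$ at scale $\delta$. Let $N_j$ be a value of $N$ in the $j$th cell. Then $\chi_j\psi$ solves the equation with constant mass $m\sqrt{N_j}$ and source

$$g_j=\chi_jr+m^2(N_j-N)\chi_j\psi-2\chi_j'\psi_x-\chi_j''\psi .$$

Since $|N_j-N|\le C\delta$ on the cell, we have $\sum_j\|g_j(t)\|_{L^2}^2\le Cm$. Hence $\sum_j\|g_j\|^2_{L^1_IL^2}\le Cm\delta^2=C$. Also $\sum_j\mathcal E(\chi_j\psi)\le C$.

Summing over $j$ gives $\|\psi\|^6_{L^6(I\times\mathbb R)}\le Cm^{-5}$. There are $O(m^{1/2})$ time intervals, so $\|w\|_{L^6}^6\le Cm^{3/2}$. The bound on $r$ follows from (14).

Now let $H_L=1-\theta(\varepsilon D_x/L)$, where $D_x=-i\partial_x$ and $\theta$ is a smooth cutoff equal to $1$ near zero. The Lipschitz bound on $N$ gives $\|[H_L,N]\|\le C\varepsilon/L$ on $L^2$. Thus $H_L\psi$ solves (14) with a source of norm at most $C(m^{-1/4}+L^{-1})$. By (B), its initial energy is at most $C/L^2$. Hence

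$$\sup_t\mathcal E(H_L\psi)^{1/2}\le C(m^{-1/4}+L^{-1}).$$

For the remaining part $(1-H_L)(w,\psi_t,\psi_x)$, Equation (14) bounds the time derivative by $CLm$ in $L^2$. This controls the time frequencies as well. ∎

### 3.4. Phase-space quantities

We use semiclassical measures in place of time averaging (Lions & Paul 1993; Gérard et al. 1997). A bounded sequence of vector functions $u$ in $L^2$ has a subsequence for which

$$\langle\chi\,b(\varepsilon D)u_i,u_j\rangle\to\int\chi(z)\,b(k)\,d\mu_{ij}(z,k)$$

for all test functions $\chi$ and $b$. The matrix measure $(\mu_{ij})$ is Hermitian and positive semidefinite. The projection of $\mu_{ii}$ to $z$ is at most the weak limit of $|u_i|^2$. If $u_j$ is $\varepsilon$-oscillatory, the projection of $\mu_{ij}$ is the weak limit of $u_iu_j^*$.

Let $\mu$ be the measure of $w$. Write $\mu=\sigma(dz)\,\mu_z(dk)$, where each $\mu_z$ is a probability measure, and denote averages over $\mu_z$ by $\langle\cdot\rangle_z$. Since $w$ is real, $\mu$ is even in $k$. Equation (14) says that

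$$\mathcal Pw=\varepsilon r,\qquad \mathcal P=\varepsilon^2(\partial_t^2-\partial_x^2)+N .$$

Hence $\mu$ is carried by the mass shell $k_+k_-=\bar N$, where $k_\pm=k_t\pm k_x$. Lemma 3 gives

$$w^2\rightharpoonup\sigma,\qquad \psi_a\psi_b\rightharpoonup\langle k_ak_b\rangle_z\,\sigma,\qquad a,b\in\{t,x\}.\tag{16}$$

By (9), $\sigma$ gives no mass to horizontal lines or to null segments in $D$.

On $D$, both $R\phi_a\phi_b-\psi_a\psi_b$ and $2RV-w^2$ tend to zero in $L^1_{\rm loc}$. The mass shell relation then implies $\frac12g^{ab}\phi_a\phi_b+V\rightharpoonup0$. The energy-momentum tensor therefore satisfies

$$T_{ab}\rightharpoonup\bar R^{-1}\langle k_ak_b\rangle_z\,\sigma,\tag{17}$$

and its components along the torus tend weakly to zero.

### 3.5. Convergence of the metric

We need the following facts about a bounded function $u$ of bounded variation (BV) in the plane (Ambrosio et al. 2000, Sections 3.7 and 3.10).

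- Outside a set of zero length, every point is either a point of approximate continuity or belongs to the jump set $J$, which has zero area.
- The derivative $Du$ gives no mass to sets of zero length. Its restriction to $J$ is $(u^+-u^-)\otimes n$ times arclength, and so has rank one.
- The limit $u^*$ of the averages over shrinking discs exists at both kinds of points. On $J$ it equals $(u^++u^-)/2$.
- For scalar $u$, $D(u^2)=2u^*Du$.

**Lemma 4.** *The derivatives $X_\pm$ and $\gamma_\pm$ converge locally uniformly on $D$. The gradient $\nabla R$ is locally bounded in BV. At every interior point $z$ of approximate continuity of $\nabla\bar R$,*

$$\nabla R(z_m)\to(\nabla\bar R)^*(z)\quad\text{whenever } z_m\to z .$$

*In particular, the metric converges in $C^0_{\rm loc}\cap H^1_{\rm loc}$.*

*Proof.* Equations (2), (3), (9) and (12) bound the Hessian of $R$ in $L^1$, which is the BV bound. We shall also use

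$$(R_+e^{-2\nu})_+=-Re^{-2\nu}e_+\le0,\qquad (R_+)_-\ge0,\qquad |\nu(z)-\nu(z')|\le C(|z-z'|+\varepsilon).\tag{18}$$

For a function $u$ put $\delta_hu(t,x)=u(t+h,x+h)-u(t,x)$. Let $o(1)$ denote a quantity that tends to zero as $h\to0$ and $m\to\infty$, uniformly on a given triangle.

Consider the strip between a $-$ segment and its translate by $(h,h)$. The integral of $e_+$ over this strip is $o(1)$. Otherwise, by compactness, the measure $\langle k_+^2\rangle_z\sigma$ would give mass to a null segment. Equation (18) now gives $\int|\delta_hR_+|\,dt=o(1)$ along the segment. Equations (2) and (9) give $\int|\delta_hR_-|\,dt\le Ch$.

The differences $\delta_hR$, $\delta_hX$ and $\delta_h\omega$ are $o(1)$. So is $\delta_hX_-$, because (5) bounds $\partial_+X_-$. By (A), the values of $X_+$ and $\gamma_+$ at the two feet differ by $o(1)$.

Subtract Equation (5) on the two segments and apply Gronwall's inequality. This gives $\delta_hX_+=o(1)$. Then $\gamma_{+-}=S_0+S_1$ gives $\delta_h\gamma_+=o(1)$. Over a step $h$ in the other null direction, $X_+$ and $\gamma_+$ change by $O(h+\varepsilon)$. The Arzelà–Ascoli argument yields their uniform convergence. The same holds with the signs exchanged.

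If $z'$ is spacelike to the left of $z_m$, then (18) gives

$$R_+(z_m)\le R_+(z')+C(|z_m-z'|+\varepsilon).$$

Average over $z'$ in the disc of radius $h/2$ centered at $(t,x-h)$. Let $m\to\infty$, using weak convergence of $R_+$, and then let $h\to0$. We obtain $\limsup R_+(z_m)\le\bar R_+^*(z)$. A disc on the right gives the opposite inequality, and $R_-$ is treated in the same way.

Thus $\nabla R$ converges boundedly almost everywhere. Together with (9) and (12), this gives the $H^1$ convergence. ∎

Passing to the limit in (2) and (3), we find

$$\bar R_{+-}=\bar N\sigma+2\Lambda\bar N\bar R,\qquad \bar R_{\pm\pm}=-\langle k_\pm^2\rangle_z\,\sigma+\text{a bounded function}.\tag{19}$$

In particular, $\sigma$ gives no mass to sets of zero length.

### 3.6. Force

The limit $\nabla\bar N$ may be discontinuous exactly where $\sigma$ is concentrated. The convergence obtained so far therefore does not determine the force on the matter.

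**Lemma 5.** *There is a real vector field $F(z,k)\in L^2(\mu)$ such that, for all real test functions $\chi(z)$ and $b(k)$ on the strip,*

$$\int\left[2(k_t\chi_t-k_x\chi_x)\,b+\chi\,F\cdot\nabla_kb\right]d\mu=0.\tag{20}$$

*In the interior of $\Delta$, $F=(\nabla\bar N)^*$ holds $\mu$-almost everywhere.*

*Proof. Step 1: the commutator.* Recall that $\nabla N=N(2\nabla\gamma-\nabla R/R)$ on $\Delta$. On the whole strip, $\nabla N$ is a sum of products of uniformly bounded factors. By Lemma 4, each factor either converges uniformly to a continuous function or is bounded in BV.

For a factor $B$ of the second kind, $\|B(\cdot+h)-B\|_{L^1}\le C|h|$. Hence $\|B(\cdot+h)-B\|_{L^3}\le C|h|^{1/3}$. By (15) and Hölder's inequality, for fixed $\xi$,

$$\|[B(\cdot+\varepsilon\xi)-B]\,w\|_{L^2}\le C|\xi|^{1/3}m^{-1/3}m^{1/4}\to0 .$$

It follows that

$$\|[\nabla N(\cdot+\varepsilon\xi)-\nabla N]\,w\|_{L^2}\to0.\tag{21}$$

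We may multiply $w$ by a time cutoff equal to $1$ near the support of $\chi$. Write $b(k)=\int K(\xi)e^{-ik\cdot\xi}d\xi$, with $K$ rapidly decreasing. Then

$$\frac i\varepsilon[b(\varepsilon D),N]w(z)=\int\!\!\int_0^1(-i\xi K(\xi))\cdot\nabla N(z-s\varepsilon\xi)\;w(z-\varepsilon\xi)\,ds\,d\xi .$$

By (21) and dominated convergence, this differs from $(\nabla_kb)(\varepsilon D)\cdot(w\nabla N)$ by a term that tends to zero in $L^2$.

*Step 2: transport.* Take the matrix measure of $(w,w\nabla N)$. By positivity, its mixed entries have densities in $L^2(\mu)$ with respect to $\mu$. Let $F$ be the real part of these densities. It is even in $k$ because the fields are real, and $w^2\nabla N\rightharpoonup\langle F\rangle_z\sigma$.

The operator $\mathcal P$ is symmetric and $\mathcal Pw=\varepsilon r$. Equation (15) therefore gives

$$\frac i\varepsilon\langle[\chi\,b(\varepsilon D),\mathcal P]w,w\rangle\to0 .$$

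The differential part of $\mathcal P$ contributes the first term of (20). By Step 1, the real part of the contribution of $N$ is the second term.

*Step 3: points of continuity.* Let $z_0$ be a point of approximate continuity of $\nabla\bar R$, and put $F_0=(\nabla\bar N)^*(z_0)$. Given $\kappa>0$, Lemma 4 provides a disc about $z_0$ on which $|\nabla N-F_0|\le\kappa$ for all large $m$.

Positivity of the matrix measure of $(w,(\nabla N-F_0)w)$ gives $\langle|F-F_0|^2\rangle_z\le\kappa^2$ for $\sigma$-almost every $z$ in this disc. Also $|(\nabla\bar N)^*-F_0|\le\kappa$ there. Countably many such discs cover all points of approximate continuity. Letting $\kappa\to0$ proves the claim on that set.

*Step 4: thin shells.* On the jump set $J$ of $\nabla\bar R$, the Hessian of $\bar R$ has rank one. By (19), for $\sigma$-almost every $z\in J$,

$$\langle k_+^2\rangle_z\langle k_-^2\rangle_z=\bar N^2=\langle k_+k_-\rangle_z^2 .$$

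This is the case of equality in the Cauchy–Schwarz inequality, so $k_+/k_-$ is constant for $\mu_z$. On the mass shell this leaves a single pair $\pm k$. Since $F$ is even, $F=\langle F\rangle_z$ on $J$.

It remains to compute $\langle F\rangle_z$. Equation (2) shows that $R_{+-}-Nw^2-2\Lambda NR\to0$ in $L^1$. Multiply by $R_\pm$, and use $R_\pm R_{+-}=\frac12(R_\pm^2)_\mp$ together with Lemma 4. The BV chain rule and (19) give

$$NR_\pm w^2\rightharpoonup\tfrac12(\bar R_\pm^2)_\mp-2\Lambda\bar N\bar R\bar R_\pm=\bar R_\pm^*\,\bar N\sigma .$$

The other factors in $\nabla N$ converge uniformly. Hence $\langle F\rangle_z=(\nabla\bar N)^*$.

The points not covered by Steps 3 and 4 form a set of zero length, which carries no mass. ∎

### 3.7. Complete equations

Let $q=k_x$ and $E=\sqrt{\bar N+q^2}$. We define the distribution of rest mass by

$$f_t(dx,dq)\,dt=2E\,\mu|_{k_t<0}.$$

To describe its initial value, let $\mu_0(dx,dq)$ be a semiclassical measure of the initial functions $\zeta$ below, and put

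$$\zeta=m\psi+i(1-\varepsilon^2\partial_x^2)^{-1/2}\psi_t,\qquad f_0=\tfrac12\sqrt{1+q^2}\,\mu_0.\tag{22}$$

For the cold data (8), $\zeta\to i\sqrt{2R\rho}$ strongly in $L^2_{\rm loc}$. Thus $f_0=R\rho\,dx\,\delta(q)$, which is the initial distribution of the dust.

**Theorem.** *Assume (7), (A) and (B). Each solution exists until $R\to\infty$. Every sequence $m\to\infty$ has a subsequence with the following properties on the entire expanding future $D$.*

1. *The metrics converge in $C^0_{\rm loc}\cap H^1_{\rm loc}$ to a locally Lipschitz metric $\bar g$ of the form (1). The tensor modes $P,Q$ converge in $C^1_{\rm loc}$.*

2. *The energy-momentum tensors converge weakly as measures to $\bar T$. With $p=(-E,q,0,0)$, we have in the sense of distributions*
$$G_{\alpha\beta}[\bar g]+\Lambda\bar g_{\alpha\beta}=\bar T_{\alpha\beta}=\frac1{\bar R}\int p_\alpha p_\beta\,\frac{f_t(dx,dq)}E.\tag{23}$$

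3. *The measure $f_t$ is weakly continuous in $t$, starts from (22), and solves the Vlasov equation*
$$\partial_tf+\partial_x\!\left(\frac qEf\right)-\partial_q\!\left(\frac{(\bar N_x)^*}{2E}f\right)=0.\tag{24}$$

4. *On each triangle, $f_t$ is the distribution at time $t$ of a measure $\eta$ on timelike curves that satisfy, for almost every $t$, the geodesic equations*
$$\dot x=\frac qE,\qquad \dot q=-\frac{(\bar N_x)^*}{2E}.\tag{25}$$

*Proof.* Existence and statement 1 follow from Lemmas 1 and 4.

The Einstein tensor is continuous, as a distribution, under $C^0\cap H^1$ convergence of nondegenerate metrics (Geroch & Traschen 1987). Equation (17) and the evenness of $\mu$ then give statement 2.

In (20) take $b=b_1(k_x)\,b_2(k_t)$. Choose $b_2=0$ for $k_t\ge0$, and $b_2=1$ near the part of the sheet $k_t=-E$ lying over the support of $b_1$. Then $\partial b/\partial k_t$ vanishes on the support of $\mu$. We obtain (24) on the whole strip, with the $x$ component of $F$ in place of $(\bar N_x)^*$. Lemma 5 identifies the two in $\Delta$.

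This is a continuity equation for finite measures with a square-integrable velocity field. Such a solution has a weakly continuous representative, and it is a superposition of integral curves (Ambrosio et al. 2008, Lemma 8.1.2 and Theorem 8.2.1). This proves statements 3 and 4, except for the initial value.

For $t<0$ the extended problem is the free Klein–Gordon equation, so

$$w=\operatorname{Re}\exp\!\left(-it\sqrt{m^2-\partial_x^2}\right)\zeta ,$$

with $\zeta$ formed from the cut-off data. On the sheet $k_t<0$, the measure $\mu$ is therefore one quarter of the freely transported $\mu_0$ (Gérard et al. 1997). The cutoff does not change $\mu_0$ over the base of $\Delta$. Weak continuity across $t=0$ gives (22). ∎

Away from thin shells, the star in (25) can be dropped. On a shell it prescribes the mean of the forces on the two sides, as in the equation of motion of a dust shell (Israel 1966). Rest mass is conserved by (24), although a real scalar field has no conserved particle number at finite $m$.

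### 3.8. Fluid correspondence

In this subsection we drop the bars. By (13), (19) and Lemma 4, the limit solves (5), (25) and

$$R_{+-}=N\sigma+2\Lambda NR,\qquad \gamma_{+-}=S_0,\qquad N=e^{2\omega}=e^{2\gamma}/R,\qquad \sigma=dt\int\frac{f_t}E .\tag{26}$$

These are the evolution equations of the Einstein–Vlasov system for the metric (1). A single stream with four-velocity $u$ has $\sigma=R\rho\,dt\,dx$ and $T_{\alpha\beta}=\rho u_\alpha u_\beta$. This is the zero-pressure fluid of Noh et al. (2017), now with the tensor modes included.

Let primes denote another solution of these equations with the same data, defined on a neighborhood of a triangle $\Delta$. Let $M(t,x,h)$ be its mass within distance $h$ of $x$ at time $t$. We call this solution *regular* if $R'$ is Lipschitz, $\gamma'$ and $X'$ are $C^{1,1}$, the momenta are bounded, and

$$\int M(t,x'(t),h)\,dt\le Ch\ln(1/h)\qquad\text{for small } h,\tag{27}$$

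uniformly over its trajectories.

Every smooth dust solution is regular, since its density is bounded. Condition (27) also allows infinite densities. Suppose that particles are labeled by $\alpha$ with bounded mass per unit label, and that their velocities differ by at least $c|\alpha_1-\alpha_2|$. A pair then stays within distance $h$ for a time $O(h/|\alpha_1-\alpha_2|)$, and integration over one label gives (27). An example is the pancake profile $x=\alpha(t_c-t)+\alpha^3$, through its caustic at $t=t_c$.

**Proposition.** *If a regular solution exists, then $\Delta\subset D$, and every limit in the Theorem with that $f_0$ equals the regular solution on $\Delta$. In particular, for the data (8) the whole family converges to the dust solution as long as the latter is smooth.*

*Proof.* We compare trajectories, as Hauray (2014) does for the one-dimensional Vlasov–Poisson system. First suppose $\Delta\subset D$. The forces are bounded, so all speeds are bounded by a constant less than $1$. By (B), the initial mass density is bounded.

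D'Alembert's formula for $R$ passes to the limit, because $\sigma$ gives no mass to the boundary of a triangle. In this formula, a trajectory contributes $\frac12\int(N/E)\,dt$ up to its exit from $\Delta(z)$. If it exits through the right side, the $\partial_+$ derivative of its exit time is $2E/(E+q)$. If it exits through the left side, that derivative is zero. Since $N/(E+q)=E-q$, differentiation and averaging over small discs give

$$R_+^*(z)=R_+(0,x+t)+2\Lambda\int NR\,dt+\int\vartheta\,(E-q)\,d\eta .\tag{28}$$

The first integral runs along the right side of $\Delta(z)$, and $E-q$ is evaluated where the trajectory crosses that side. The weight $\vartheta$ is $1$ for a crossing below $z$, $\frac12$ for a trajectory through $z$, and $0$ otherwise. The formula for $R_-^*$ is its mirror image.

Couple $\eta$ and $\eta'$ so that paired trajectories have the same initial position and momentum. Let $d_x(t)$ and $d_q(t)$ be the essential suprema of their differences in $x$ and $q$, up to time $t$ and while the unprimed curve is in $\Delta$. Let $d_g(t)$ be the supremum of the differences of $R,\gamma,X,\nabla\gamma,\nabla X$ on $\Delta$ up to time $t$. Put

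$$d=d_x+d_q+d_g,\qquad Y=\int_0^t d\,ds .$$

Equation (25) gives $d_x\le CY$.

Compare (28) at $z=(t,x)\in\Delta$ and at $z'=(t,x')$, where $|x-x'|\le d_x$. If both curves of a pair cross, their crossing times differ by $O(d_x)$, and their values of $E-q$ differ by $O(d)$. If their weights $\vartheta$ differ, the primed curve either starts within $Cd_x$ of the foot or passes within $Cd_x$ of $z'$. Hence

$$|(\nabla R)^*(z)-(\nabla R')^*(z')|\le Cd(t)+CM(t,x',Cd_x(t)).\tag{29}$$

Take $z'=z$ and integrate (29) along a null segment. Each trajectory stays within $Cd_x$ of that segment for a time $O(d_x)$, so the integral is at most $CY$. Equations (5) and (26) then give $d_g\le CY$.

Next integrate (29) along a pair of trajectories. By (25), (27) and the Lipschitz bound on $\nabla\gamma'$, we get $d_q\le CY\ln(1/Y)$ while $Y$ is small.

Thus $\dot Y\le CY\ln(1/Y)$ with $Y(0)=0$. Osgood's lemma gives $Y\equiv0$.

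For a general $\Delta$, this argument applies to each subtriangle contained in $D$, and there $R=R'$ is bounded. Since $R$ diverges at the future boundary of $D$, it follows that $\Delta\subset D$.

For the data (8), $f_0$ is the same along every subsequence. All subsequential limits therefore agree, and the whole family converges. ∎

## 4. Discussion

In Gowdy symmetry, the large-mass limit of a single classical axion field is collisionless matter on the entire expanding future. The proof starts from the exact field equations and allows self-interaction and gravitational waves of any amplitude. It does not assume that the field stays smooth on the Jeans scale, an assumption that fails once streams interfere. Interference enters the limit only through the velocity distribution $f_t$. It leaves no radiation component and no additional force.

The result has three limitations.

1. It requires two commuting symmetries. The formal fluid equations of Noh et al. (2017) have no such restriction, and our null flux estimates are specific to one spatial dependence.
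2. We prove no convergence rate for the metric or for $f_t$, and the potential $W$ is held fixed as $m\to\infty$.
3. After shell crossing, the unconditional statement concerns subsequences and weak solutions. The Proposition removes the subsequence when a regular solution exists, but we have not proved that (27) persists past a caustic in the self-gravitating flow.
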